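# Exact finite-size deficits of the Mazur bound in the Toda chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of small Toda rings suggest that the Mazur bound built from the independent conserved quantities misses the long-time current autocorrelation by about $1/N$, and that pairwise products of these quantities close the gap. We determine both deficits at every temperature and positive pressure, for the whole hierarchy of Lax currents. The first is $\kappa_1/N+o(1/N)$, where $\kappa_1>0$ is an explicit double integral. The second does not vanish: it is $\kappa_2/N^2+o(1/N^2)$ with $\kappa_2>0$. We also prove the classical Suzuki equality for these currents at fixed $N$, with no ergodic hypothesis.

## I. Introduction

The part of an equilibrium autocorrelation that survives at long times measures how much of an observable is conserved. For a current it is the Drude weight. Let $A$ be an extensive observable of zero mean on a ring of $N$ sites, and let $\bar A$ be its infinite-time average. Write $\langle\cdot\rangle$ for the Gibbs average and $\|\cdot\|$ for its $L^2$ norm. By the mean ergodic theorem,

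$$C_A:=\lim_{\tau\to\infty}\frac1{N\tau}\int_0^\tau\langle A(t)A(0)\rangle\,dt=\frac{\|\bar A\|^2}{N}.$$

Given conserved quantities $Q_0,\dots,Q_N$, let $V_k$ be the span of the constants and of all products of at most $k$ of them. The Mazur bound [1] $D_A^{(k)}$ is $1/N$ times the squared norm of the projection of $A$ on $V_k$. Its deficit is

$$C_A-D_A^{(k)}=\frac1N\,\mathrm{dist}(\bar A,V_k)^2. \tag{1}$$

For quantum systems, Suzuki [2] showed that a large enough family of conserved quantities gives equality. Dhar, Kundu and Saito [3] argued for a classical counterpart using products of all orders, assuming ergodicity on level sets and a Taylor expansion of the microcanonical average.

Their main many-body example is the Toda ring, studied earlier in [4,5]. For $N\le10$ they observed $C_A-D_A^{(1)}\sim1/N$, and $C_A\approx D_A^{(2)}$. Two questions remain. (i) Does the $1/N$ law hold, and with what coefficient? (ii) Do pairwise products really give equality?

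Generalized hydrodynamics (GHD) predicts the infinite-volume Drude weight [6–8]. On the infinite Toda lattice at small $\beta P$, Aggarwal and Nicoletti [9] proved the predicted Gaussian current fluctuations and the scaling of two-point functions. A central limit theorem for the charges [10] and spectral large deviations on the ring [11] are also known. None of these determines (1), where time goes to infinity first and the quantity sought is a subleading correction. Closest in spirit is the use of quadratic charges to compute or bound diffusion constants [12–14]. We borrow from that work the idea of expanding a current in charge fluctuations.

The paper is organized as follows. Section II states the result. Section III gives an exact equation for time-averaged currents, and Sec. IV treats the fluctuations of the charges. Section V expands the time average in these fluctuations, and Sec. VI completes the proof. Examples and a discussion follow in Secs. VII and VIII.

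## II. Toda chain and main result

Let $H=\sum_i(p_i^2/2+e^{-r_i})$, $b_i=p_i$ and $a_i=e^{-r_i/2}$. Then

$$\dot a_i=\tfrac12a_i(b_i-b_{i+1}),\qquad \dot b_i=a_{i-1}^2-a_i^2 .$$

The Lax matrix $L$ is the symmetric $N\times N$ periodic tridiagonal matrix with $L_{ii}=b_i$ and $L_{i,i+1}=a_i$. Up to normalization, the charges of [3] are

$$Q_0=\sum_ir_i,\qquad Q_m=\mathrm{Tr}\,L^m\quad(1\le m\le N).$$

Fix a nonconstant polynomial $f$ and take $N>\deg f+1$. The total current of $\mathrm{Tr}f(L)$ is

$$J=\sum_ia_if(L)_{i,i+1},\qquad A=J-\langle J\rangle .$$

The Gibbs weight is $e^{-\beta(H+PQ_0)}$. Rescaling $a$, $b$ and time preserves $V_k$, so we set $\beta=1$ and write $\theta=\beta P>0$. The $b_i$ are then standard Gaussians and the $a_i^2$ are Gamma variables of shape $\theta$, all independent.

**Thermodynamic functions:** Let $Tg(x)=2\int\log|x-y|\,g(y)\,dy$, and similarly for measures. Define

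$$n(x)=\frac{\Gamma(\theta)e^{-x^2/2}}{\sqrt{2\pi}}\left|\int_0^\infty t^{\theta-1}e^{-t^2/2+ixt}dt\right|^{-2}. \tag{2}$$

We use the following known facts [15–17]. The function $n$ has integral $\theta$ and satisfies

$$\log n=-x^2/2+Tn-\log\big(\sqrt{2\pi}\,\Gamma(\theta)\big). \tag{3}$$

The limiting density of states of $L$ is $\rho=\partial_\theta n$.

With $\ell_0=\langle r_i\rangle=-\Gamma'(\theta)/\Gamma(\theta)$, differentiation of (3) gives

$$\chi:=\rho/n=\ell_0+T\rho. \tag{4}$$

Define the dressing $g\mapsto\hat g$ by

$$\hat g-T(n\hat g)=g+\text{const},\qquad \int n\hat g=0. \tag{5}$$

Section IV A shows that $\inf\chi>0$ and that (5) has a unique solution, of the form

$$\hat g(x)=g(x)+\int R(x,y)\,n(y)g(y)\,dy$$

with $R$ symmetric. Thus $R$ is a dressed scattering kernel. Finally set

$$v=\hat x/\chi,\qquad w=\hat f/\chi,\qquad \Delta g=g(x)-g(y).$$

**Main result:** *For every $\theta>0$ and every nonconstant polynomial $f$, as $N\to\infty$,*

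$$C_A\to\int\rho\,\chi^2v^2w^2\,dx, \tag{6}$$

$$N\big(C_A-D_A^{(1)}\big)\to\kappa_1=\frac12\iint\rho(x)\rho(y)\,R(x,y)^2(\Delta v)^2(\Delta w)^2\,dx\,dy, \tag{7}$$

$$N^2\big(C_A-D_A^{(2)}\big)\to\kappa_2. \tag{8}$$

*Both $\kappa_1$ and $\kappa_2$ are finite and strictly positive. The constant $\kappa_2$ is given by (20) below.*

The limit (6) is the GHD value [7,8]. The contribution of this paper is (7) and (8).

Below, $c$ and $C$ denote constants independent of $N$. We write $\mathcal S$ for the smooth functions whose derivatives of every order grow at most polynomially.

## III. Suzuki equality for the Toda ring

Let $\mathcal L$ be the $N$-periodic Jacobi operator on $\ell^2(\mathbb Z)$ with the same entries as $L$. Define $\ell=Q_0/N$ and two measures,

$$\nu(g)=\frac1N\sum_{i=1}^Ng(\mathcal L)_{ii},\qquad \sigma(g)=\frac1N\sum_{i=1}^Na_i\,g(\mathcal L)_{i,i+1}.$$

Then $J=N\sigma(f)$, and $Q_m=N\nu(x^m)$ for $1\le m<N$.

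We need these facts from Floquet theory [18, Ch. 7].

- The spectrum $E$ of $\mathcal L$ is a finite union of bands. Both $E$ and $\nu$ are determined by $Q_0,\dots,Q_N$.
- The density of $\nu$ has at most inverse square-root singularities, and $\ell+T\nu=0$ on $E$.
- Inside the bands, $G_i(z)=(\mathcal L-z)^{-1}_{ii}$ has nonzero, purely imaginary boundary values. By the product formula for $G_i$, these are approached uniformly over all operators with spectrum $E$.

The measure $\sigma$ has zero mass, and the Cauchy–Schwarz inequality gives $|\sigma|\le\|\mathcal L\|_{\rm op}\,\nu$. Its time average $\bar\sigma$, which exists for almost every initial condition, inherits both properties.

**Equation for the time average:** *On $E$,*

$$T\bar\sigma(x)=Q_1/N-x. \tag{9}$$

This is the averaged flux relation of finite-gap theory [19]. We give a direct proof.

*Proof.* For $\mathrm{Im}\,z>0$, let $\psi^\pm$ solve $\mathcal L\psi=z\psi$ and decay at $\pm\infty$. Put $m_i^+=-a_i\psi^+_{i+1}/\psi_i^+$ and $m_i^-=-a_{i-1}\psi^-_{i-1}/\psi_i^-$. Then

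$$1/G_i=b_i-z-m_i^+-m_i^-,\qquad a_i(\mathcal L-z)^{-1}_{i,i+1}=-G_im_i^+ .$$

By the Lax equation we may normalize $\psi^\pm$ so that $\dot\psi_i=\frac12(a_{i-1}\psi_{i-1}-a_i\psi_{i+1})$. This gives

$$\dot m_i^+=m_i^+(b_i-z-m_i^+)-a_i^2,\qquad \dot m_i^-=a_{i-1}^2-m_i^-(b_i-z-m_i^-).$$

It follows that

$$\frac d{dt}\log G_i=m_i^+-m_i^-,\qquad \frac d{dt}\big(G_i\,\partial_zm_i^+\big)=\partial_zm_i^+-G_im_i^+ .$$

Orbits lie in compact sets, so both time derivatives average to zero.

Let $M(z)=N^{-1}\sum_i\overline{m_i^+}$, where the bar is the time average. The second identity gives $M'(z)=\int\bar\sigma(dy)/(z-y)$. Since $M$ vanishes at infinity, $M(z)=\int\log(z-y)\,\bar\sigma(dy)$. The first identity gives

$$2M(z)=Q_1/N-z-N^{-1}\sum_i\overline{1/G_i}.$$

Taking real parts as $z\to x+i0$ proves (9) inside the bands. Continuity of $T\bar\sigma$ extends it to $E$. ∎

**Suzuki equality:** *At fixed $N$, $D_A^{(k)}\to C_A$ as $k\to\infty$.*

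*Proof.* The difference of two zero-mass solutions of (9) dominated by a multiple of $\nu$ has zero logarithmic energy, so it vanishes. Hence $\bar J$ is a function of $Q_0$ and a symmetric function of the eigenvalues of $L$. These variables have a finite exponential moment, so polynomials in them are dense in $L^2$. Symmetrizing gives polynomials in $Q_0,\dots,Q_N$. ∎

**Dual form:** Define

$$\mathcal Kh(x)=\ell\,h(x)+2\int\log|x-y|\,\Delta h\;\nu(dy). \tag{10}$$

On $E$ we have $\mathcal Kh=-T(h\nu)$. Integrating (9) against $h\nu$ therefore gives, for every continuous $h$,

$$\bar\sigma(\mathcal Kh)=\mathrm{Cov}_\nu(x,h):=\nu(xh)-\nu(x)\nu(h). \tag{11}$$

Both sides vanish for constant $h$. To find $\bar J$, it is thus enough to solve $\mathcal Kh=f$ approximately, modulo constants. The bound $|\bar\sigma|\le\|\mathcal L\|_{\rm op}\nu$ controls the residual, so the random operator $\mathcal K$ never has to be inverted.

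## IV. Fluctuations of the conserved quantities

### A. Dressing

Write the squared modulus in (2) as a double integral over $t,t'$. Change variables to $t-t'$ and $tt'$, and represent the factor $((t-t')^2+4tt')^{-1/2}$ as a Laplace integral. The result is

$$\frac1{n(x)}=2\sqrt\pi\int_0^\infty\frac{e^{x^2\tau/(1+2\tau)}}{\sqrt{\tau(1+2\tau)}\,(1+4\tau)^\theta}\,d\tau .$$

Hence $\chi=\partial_\theta\log n>0$. This formula also bounds $n$, and its derivatives in $x$ and $\theta$, by a polynomial times $e^{-x^2/2}$. By (4), $\chi\in\mathcal S$ and $\chi=2\log|x|+O(1)$ at infinity. So $\inf\chi>0$.

On $L^2(n)$ the operator $h\mapsto T(nh)$ is self-adjoint and Hilbert–Schmidt. Its quadratic form is nonpositive on mean-zero functions, because logarithmic energy is nonnegative at zero mass. So (5) has a unique solution. The dressing is a self-adjoint contraction and differs from the identity by a Hilbert–Schmidt operator, whose kernel is $R$. Moreover, (5) gives

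$$|\hat g(x)-g(x)|\le C\log(2+|x|)\,\|g\|_{L^2(n)}. \tag{12}$$

The derivative of $\hat g-g$ is a multiple of the Hilbert transform of $n\hat g$. Repeated differentiation then shows that dressing preserves $\mathcal S$. In particular $v,w\in\mathcal S$.

### B. Covariance

For a polynomial $g$ and a real number $\alpha$,

$$\lim_{N\to\infty}\frac1N\mathrm{Var}\big(\mathrm{Tr}\,g(L)+\alpha Q_0\big)=\int\rho\,(\hat g-\alpha\chi)^2. \tag{13}$$

This is Spohn's formula [8]. We include a short derivation.

Let $\mathcal C_\theta(g,h)$ be the limiting covariance per site of two polynomial traces, and let $\Sigma=\int_0^\theta\mathcal C_{\theta'}d\theta'$. Consider the open tridiagonal matrix of size $M$ in which $a_i^2$ has shape $\theta(1-i/M)$. Its eigenvalue density is proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^{2\theta/M}e^{-\sum\lambda_i^2/2}$ [20].

Traces are sums of finite-range terms. Their means and covariances, divided by $M$, therefore converge to those given by $n/\theta$ and $\Sigma/\theta$, and their third cumulants are $O(M)$. Integrate by parts along a polynomial vector field $\psi(\lambda_i)$ and test against $\mathrm{Tr}\,h$. In the limit,

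$$\Sigma(\Xi\psi,h)=\int h\,(n\psi)',\qquad \Xi\psi=\psi'-x\psi+2\int\frac{\Delta\psi}{x-y}\,n(y)\,dy .$$

By (3), $\Xi\psi=(n\psi)'/n-T\big((n\psi)'\big)$. Thus

$$n\,\widehat{\Xi\psi}=(n\psi)'. \tag{14}$$

Up to a constant, every polynomial is of the form $\Xi\psi$, with $\psi$ smooth in $\theta$. Hence $\Sigma(g,h)=\int n\hat g\,h$.

Put $m=n\hat g$. Differentiating (5) and (4) in $\theta$ gives

$$(n^{-1}-T)\,\partial_\theta m=\chi\hat g+\text{const},\qquad (n^{-1}-T)\,\partial_\theta\rho=\chi^2+\partial_\theta\ell_0 .$$

Pairing the first equation with $n\hat h$ gives $\mathcal C_\theta(g,h)=\int\rho\hat g\hat h$. Pairing the second with $n\hat g$ and with $\rho$ gives

$$\partial_\theta\rho(g)=\int\rho\chi\hat g,\qquad -\partial_\theta\ell_0=\int\rho\chi^2 .$$

Covariance with $Q_0$ acts as $-\partial_\theta$, so (13) follows.

### C. Gaussian limit in a strong norm

Define

$$s=\ell-\ell_0,\qquad \mu=\nu-\rho,\qquad \phi(x)=\mu\big((x,\infty)\big),\qquad \zeta=(s,\phi).$$

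Then $\mu(g)=\int g'\phi$, and we use this as the definition of $\mu$ for general $\phi$. With $\omega=e^{\epsilon x^2}$ and $\epsilon>0$ small, introduce the spaces $\mathbb B\subset\mathbb H$ with norms

$$\|\zeta\|_{\mathbb B}=|s|+\|\omega^2\phi\|_{L^{16}},\qquad \|\zeta\|_{\mathbb H}^2=s^2+\|\omega\phi\|_{L^2}^2 .$$

**Lemma 1:** *$\langle\|\sqrt N\zeta\|_{\mathbb B}^{16}\rangle$ is bounded, and $\sqrt N\zeta$ converges in law in $\mathbb B$ to a centered Gaussian vector $Z$.*

*Proof.* The component $s$ is an average of independent variables, so we consider only $\phi$.

*Tails and bias.* An entry of $\mathcal L^{2j}$ is a sum of at most $9^j$ products of $2j$ sub-Gaussian variables. Hölder's inequality therefore gives $\langle\nu(e^{cx^2})\rangle\le C$ for some $c>0$. Cutting a bond changes eigenvalue counts by at most two. Comparing with long open chains cut into blocks of length $N$ gives $|\langle\phi(x)\rangle|\le C/N$. Together these bounds give $|\langle\phi(x)\rangle|\le CN^{-3/4}e^{-cx^2/4}$, which is negligible.

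*Effect of one site.* Build all rings from one independent sequence on $\mathbb Z$, using windows centered at $0$. Let $\xi_N$ be $N$ times the change of $\phi$ when $(a_0,b_0)$ is resampled. We claim that $\xi_N$ converges in $L^{16}$ as a random element of $L^{16}(\omega^{32}dx)$.

In each period the change of $\mathcal L$ is a sum of three rank-one terms $\alpha\,ee^T$, with $e=\delta_0+\delta_1$, $\delta_0$ or $\delta_1$. Treat these in turn. We may assume $\alpha>0$, by exchanging the two operators if necessary. Interlacing in each Bloch fiber shows that the contribution $\eta_N$ of one term to $\xi_N$ lies in $[0,1]$. It satisfies

$$\int g\,\eta_N\,dx=\int_0^\alpha e^Tg(\mathcal L_t)\,e\;dt,$$

where $\mathcal L_t$ interpolates linearly. The path count above bounds $\langle\int e^{cx^2}\eta_N\rangle$ uniformly, for some $c>0$.

Each moment of $\eta_N$ is eventually equal to that of the spectral shift function $\eta$ of the infinite random operator. These moments determine $\eta$, by the Gaussian tail bound. So $\eta_N\to\eta$ weakly, almost surely.

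The infinite operator has no absolutely continuous spectrum. Indeed, removing a summable two-sided sequence of weak bonds is a trace-class perturbation that leaves a direct sum of finite matrices [21]. The formula [22, Ch. 11]

$$\eta(x)=\pi^{-1}\arg\big[1+\alpha\,e^T(\mathcal L_\infty-x-i0)^{-1}e\big]$$

then shows that $\eta$ is the indicator function of a set $S$. Since $\int\eta_N=\int\eta$,

$$\int|\eta_N-\eta|=2\int_S(1-\eta_N)\to0 .$$

Now $|\eta_N-\eta|\le1$, and the Gaussian moments are uniformly bounded. The claim follows for small $\epsilon$.

*Tightness.* For a function $X$ of independent variables, Burkholder's inequality gives $\|X-\langle X\rangle\|_{16}^2\le C\sum_i\|X-X^{(i)}\|_{16}^2$, where $X^{(i)}$ has site $i$ resampled. Apply this pointwise in $x$ and use translation invariance. For any bounded operator $O$ on $L^{16}(\omega^{32}dx)$,

$$\big\langle\|O\sqrt N(\phi-\langle\phi\rangle)\|^{16}\big\rangle\le C\,\big\langle\|O\xi_N\|^{16}\big\rangle ,$$

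with norms taken in that space. The choice $O=1$ gives the moment bound. Next take $O=1-P_j$, where the $P_j$ have finite rank and converge strongly to $1$. Because $\xi_N$ converges, the right side tends to zero as $j\to\infty$, uniformly in $N$. This proves tightness.

Polynomial functionals are dense in $\mathbb B^*$, and they obey the central limit theorem for finite-range variables. This identifies the limit. ∎

By (12), formula (13) extends to all of $\mathbb B^*$. The functions $\hat g-\alpha\chi$ are dense in $L^2(\rho)$: any $u\in\mathcal S$ is obtained by taking $\alpha=-\int nu$ and reading $g$ from (5). Hence the Cameron–Martin space of $Z$ is the isometric image of $L^2(\rho)$ under $u\mapsto\zeta[u]$, where

$$s=-\int\rho\chi u,\qquad \mu(g)=\int\rho\,u\,\hat g. \tag{15}$$

This space is dense in $\mathbb B$, because (13) is nondegenerate. Indeed, integrating $\hat g=\alpha\chi$ against $n$ gives $\alpha=0$, and then $g$ is constant.

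## V. Expansion of the time-averaged current

### A. The expansion

The operator (10) is linear in $(\ell,\nu)$. Write $\mathcal K=\mathcal K_{\rm eq}+\mathcal K_\zeta$, where $\mathcal K_{\rm eq}h=\chi h-T(\rho h)$ and $\mathcal K_\zeta$ is (10) with $(\ell,\nu)$ replaced by $(s,\mu)$. Modulo constants, the inverse of $\mathcal K_{\rm eq}$ is $\mathcal Gg=\hat g/\chi$.

Use the seminorms $[h]_{p,m}=\|(1+|x|)^{-m}h'\|_{L^p}$. For $1<p<\infty$ and $1/r=1/p+1/16<1$, and for each $m\ge0$, there is $m'$ such that

$$[\mathcal Gg]_{p,m'}\le C[g]_{p,m},\qquad [\mathcal K_\zeta h]_{r,m'}\le C\|\zeta\|_{\mathbb B}\,[h]_{p,m}. \tag{16}$$

The first bound follows from (12) and the $L^p$ boundedness of the Hilbert transform. For the second, integration by parts gives

$$(\mathcal K_\zeta h)'(x)=s\,h'(x)+2\,\mathrm{p.v.}\!\int\left[\frac{h(x)-h(y)}{(x-y)^2}-\frac{h'(x)+h'(y)}{x-y}\right]\phi(y)\,dy .$$

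Calderón's commutator theorem [23] bounds the $L^r$ norm of the first integral term by $C\|h'\|_p\|\phi\|_{16}$. The other two terms are Hilbert transforms and obey the same bound. For $x\in[j,j+1]$, apply these bounds to the part $y\in[j-1,j+2]$. The rest of the integral is nonsingular and is controlled by the Gaussian weight on $\phi$. Summing over $j$ proves (16) for smooth data, and density extends it.

Let $h_j=(-\mathcal G\mathcal K_\zeta)^jw$. By (16), $[h_j]_{16/(j+1),m}\le C\|\zeta\|^j_{\mathbb B}$ for $j\le3$ and some $m$. For $h=h_0+\dots+h_3$ we have $\mathcal Kh=f+\mathcal K_\zeta h_3$ modulo constants. So (11) gives the exact identity

$$\bar J/N=\mathrm{Cov}_\nu(x,h)-\bar\sigma(\mathcal K_\zeta h_3).$$

The last term is at most $C\|\zeta\|_{\mathbb B}^4(1+\|\mathcal L\|_{\rm op})^C$. The moments of $\|\mathcal L\|_{\rm op}$ are bounded by powers of $\log N$.

Let $F_j(\zeta)$ be the part of $\mathrm{Cov}_{\rho+\mu}(x,h)$ that is homogeneous of degree $j$ in $\zeta$. These are continuous polynomials on $\mathbb B$, independent of $N$, and of degree at most five. Lemma 1 now gives

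$$\Big\|\bar J/N-\sum_{j=0}^3F_j(\zeta)\Big\|\le CN^{-2}(\log N)^C. \tag{17}$$

### B. The first two orders

The form

$$\mathrm{Cov}_\nu(g,\mathcal Kh)=\ell\,\mathrm{Cov}_\nu(g,h)+\iint\log|x-y|\,\Delta g\,\Delta h\,d\nu\,d\nu$$

is symmetric. Using this symmetry, as an identity of power series in $\zeta$,

$$\mathrm{Cov}_\nu(x,\mathcal K^{-1}f)=\mathrm{Cov}_\nu(x,w)-\mathrm{Cov}_\nu(v,\mathcal K_\zeta w)+\mathrm{Cov}_\nu(\mathcal K_\zeta v,\mathcal K^{-1}\mathcal K_\zeta w).$$

Since $\rho(v)=\rho(w)=\rho(x)=0$, collecting terms gives

$$F_1=-s\,\rho(vw)+\mu\big(\chi vw-T(\rho vw)\big), \tag{18}$$

$$\begin{aligned}F_2={}&\rho\big(\mathcal K_\zeta v\cdot\mathcal G\mathcal K_\zeta w\big)-\iint\log|x-y|\,\Delta v\,\Delta w\,d\mu\,d\mu\\&-s\,\mu(vw)-\mu(x)\mu(w)+\mu(v)\,\rho(\mathcal K_\zeta w).\end{aligned} \tag{19}$$

### C. The coefficients

Define $\kappa_k$ as the squared norm of the component of $F_{k+1}(Z)$ in the Wiener chaos of order $k+1$. Equivalently [24],

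$$\kappa_k=(k+1)!\,\big\|\,u\mapsto F_{k+1}(\zeta[u])\,\big\|_{\rm HS}^2,\qquad k=1,2. \tag{20}$$

Here the norm is the Hilbert–Schmidt norm of the associated symmetric form on $L^2(\rho)$. It is finite because $F_{k+1}(Z)$ is square integrable.

**Evaluation:** Take $u\in C_c^\infty$. The direction (15) has $\mu=\rho\alpha$, with $\alpha=\widehat{\chi u}/\chi$. Equation (5) gives

$$s+T\mu=\chi(\alpha-u),$$

where the constant is fixed by integrating against $\rho$.

Along $t\zeta[u]$ we have $\nu=\rho(1+t\alpha)$. Normalize $h=\mathcal K^{-1}f$ by $\nu(h)=0$ and put $Y=\nu h/n$. As a power series in $t$, the equation $\mathcal Kh=f+\text{const}$ becomes

$$Y=\Big(f+\frac{t\,u}{1+t\alpha}\,Y\Big)^{\wedge},\qquad \mathrm{Cov}_\nu(x,h)=\int n\,x\,Y .$$

Iterate this, and use the self-adjointness of the dressing with $\hat x=\chi v$ and $\hat f=\chi w$. We obtain $F_1=\int\rho\,u\,\chi vw$ and

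$$\begin{aligned}F_2&=\int\rho\,u\,v\,\big(\widehat{\chi uw}-w\,\widehat{\chi u}\big)\\&=-\frac12\iint R(x,y)\,\Delta v\,\Delta w\;\rho(x)u(x)\,\rho(y)u(y)\,dx\,dy .\end{aligned}$$

The expression for $F_1$, together with (17) and Lemma 1, proves (6). The expression for $F_2$ shows that (20) with $k=1$ is the integral in (7).

**Positivity:** The Cameron–Martin space is dense in $\mathbb B$, so it suffices to show $F_{k+1}\not\equiv0$.

Repeat the derivation of (18) around $(\ell_0+s,\rho)$, as a power series in $s$. The part of the expansion that is linear in $\mu$ is $\mu(\Phi_s)$, where

$$\Phi_s=(\chi+s)\,v_sw_s-T(\rho\,v_sw_s).$$

Here $v_s$ and $w_s$ have zero $\rho$-mean and solve, modulo constants,

$$(\chi+s)v_s-T(\rho v_s)=x,\qquad (\chi+s)w_s-T(\rho w_s)=f .$$

Their coefficients in $s$ lie in $\mathcal S$, so every $T$ term is $O(\log x)$ as $x\to\infty$. The coefficient of $s^k$ in $\Phi_s$ is therefore

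$$(-1)^k\,\frac{x f(x)}{\chi(x)^{k+1}}\,\big(1+o(1)\big).$$

This is unbounded, so it is not constant. Hence $F_{k+1}\not\equiv0$ and $\kappa_k>0$.

## VI. Proof of the finite-size laws

Two points remain. The terms $F_j$ with $j\le k$ must be captured by $V_k$ to sufficient accuracy. Also, $V_k$ must capture nothing of the top chaos of $F_{k+1}$, although it contains charges of degree up to $N$.

### A. What the charges capture

**Lemma 2:** *$\mathrm{dist}(F_1(\zeta),V_1)=O(N^{-2})$ and $\mathrm{dist}(F_2(\zeta),V_2)=o(N^{-3/2})$.*

*Proof.* Let $p_j$ be the orthonormal Hermite polynomials for the weight $\omega^{-2}$. Let $\Pi$ be the orthogonal projection of $\mathbb H$ that keeps $s$ and the modes $p_j\omega^{-2}$ with $j\le N-2$. The coordinates of $\Pi\zeta$ belong to $V_1$, so $F_j(\Pi\zeta)\in V_j$. The Hermite expansion of a function $\Phi'$ gives

$$\Big|\int\Phi'\,(1-\Pi)\phi\Big|\le C_jN^{-j/2}\,\|\Phi^{(j+1)}/\omega\|_{L^2}\,\|(1-\Pi)\zeta\|_{\mathbb H}. \tag{21}$$

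The test function in (18) belongs to $\mathcal S$, so the first assertion follows with $j=3$.

For the second, we claim that the polarization of $F_2$ has the form $F_2(\zeta,\tilde\zeta)=c_\zeta\tilde s+\tilde\mu(\Phi_\zeta)$, with

$$|c_\zeta|+\|\Phi_\zeta'/\omega\|_{L^2}+\|\Phi_\zeta''/\omega\|_{L^2}\le C\|\zeta\|_{\mathbb H}.$$

The last three terms of (19) are products of functionals with test functions in $\mathcal S$, so they obey this bound.

In the first term, $g=\mathcal G\mathcal K_\zeta w$ is bounded by a polynomial times $\|\zeta\|_{\mathbb H}$, by Cauchy–Schwarz and (12). The first two terms contribute multiples of

$$\int\log|x-y|\,\Delta v\;g(x)\rho(x)\,dx,\qquad \int\partial_x\big[\log|x-y|\,\Delta v\,\Delta w\big]\phi(x)\,dx$$

to $\Phi_\zeta(y)$, together with the expression having $v$ and $w$ exchanged. Each kernel has the form $(x-y)\log|x-y|\,\Psi_1+\Psi_2$, with $\Psi_1,\Psi_2\in\mathcal S$. Two derivatives in $y$ produce at worst a Hilbert transform of an $L^2$ function. This proves the claim.

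Now (21) with $j=1$ gives

$$|F_2(\zeta)-F_2(\Pi\zeta)|\le CN^{-1/2}\,\|\zeta\|_{\mathbb H}\,\|(1-\Pi)\zeta\|_{\mathbb H}.$$

Tightness in Lemma 1 implies $\|(1-\Pi)\sqrt N\zeta\|_{\mathbb H}\to0$ in probability. The moment bound upgrades this to convergence in $L^4$, which finishes the proof. ∎

### B. What the charges cannot capture

Fix $k\in\{1,2\}$. Let $q_0(i),\dots,q_k(i)$ be the centered local densities of any $k+1$ fixed charges, with repetitions allowed. Put

$$W=N^{-(k+1)/2}\sum{}'\;q_0(i_0)\cdots q_k(i_k),$$

where the sum runs over sites at mutual distance greater than $d=N^{3/4}$.

In a nonzero moment of these densities, every site must lie within a fixed distance of another. Counting such configurations gives two facts. First, $W$ is bounded in every $L^p$. Second, $W$ differs by $o(1)$ in $L^2$ from the Wick product of the normalized charges $N^{-1/2}\sum_iq_j(i)$. Indeed, the sum over one close pair equals its covariance up to an error of variance $O(d/N)$, and triples with two close pairs contribute $o(1)$.

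**Lemma 3:** *$\sup\{|\langle WU\rangle|:U\in V_k,\ \|U\|\le1\}\to0$.*

*Proof.* Call a function $k$-local if it is a sum of products of $k$ functions, each depending on an arc of length at most $d/2$. For large $N$, $W$ is orthogonal to every such function. The reason is that one factor in each term of $W$ is centered and independent of everything else. It therefore suffices to approximate $U$ in $L^{5/4}$ by $k$-local functions, uniformly.

In terms of the eigenvalues $\lambda_j$ of $L$, write

$$U=c_0+c_1Q_0+c_2Q_0^2+Q_0\,\mathrm{Tr}\,h(L)+\mathrm{Tr}\,h_1(L)+\sum_{j\ne l}g(\lambda_j,\lambda_l).$$

For $k=1$, $c_2$, $h$ and $g$ vanish. The polynomials have degree at most $2N$ in each variable. We may take $g$ symmetric, and $h,h_1,g$ centered in each variable under the standard Gaussian measure. Let $\|\cdot\|_\gamma$ be the Gaussian $L^2$ norm. The first three terms of $U$ are already $k$-local.

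*Step 1: two estimates.* Cramér's bound $|He_m(x)|\le C\sqrt{m!}\,e^{x^2/4}$ shows that any polynomial $p$ of degree at most $2N$ satisfies

$$|p^{(j)}(x)|\le C(2N)^{(j+1)/2}e^{x^2/4}\|p\|_\gamma. \tag{22}$$

The analogous bound holds in two variables.

Let $\Lambda^2$ be the sum of the two largest $\lambda_j^2$. Let $L_>$ retain the entries of $L$ whose modulus exceeds $C_0\sqrt{\log N}$. Since $\Lambda$ is a matrix norm, $\Lambda\le\|L_>\|_{\rm HS}+C\sqrt{\log N}$. By independence of the entries, $\langle e^{0.45\|L_>\|_{\rm HS}^2}\rangle$ is bounded when $C_0$ is large. Hence

$$\langle e^{0.4\Lambda^2}\rangle\le N^C. \tag{23}$$

*Step 2: extracting coefficients.* Suppose $X(a)=\sum_{m\le2N}\sum_{j\le2}c_{mj}\,a^m(\log a)^j$. We claim

$$|c_{0j}|\le N^C\Big(\int_0^1X^2a^{2\theta-1}da\Big)^{1/2}. \tag{24}$$

The Mellin transform is

$$\tilde X(z)=\int_0^1X(a)\,a^{z+\theta-1}da=\sum_{m,j}\frac{(-1)^jj!\,c_{mj}}{(z+\theta+m)^{j+1}} .$$

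By Plancherel's theorem, its $L^2$ norm on the imaginary axis is a constant times the integral norm in (24). Multiply it by

$$B(z)=\prod_{m=0}^{2N}\Big(\frac{z+\theta+m}{z-\theta-m}\Big)^3 ,$$

which has modulus one on that axis. The product is analytic in the left half-plane and decays at infinity. Cauchy's formula bounds it on the circle $|z+\theta|=\min(\theta,1)/2$. On this circle $|B|\ge N^{-C}$. A contour integral then bounds the Laurent coefficients of $\tilde X$ at $-\theta$, proving (24).

*Step 3: isolating two sites.* Apply (24) to $U$ in each of $a_0,a_1,a_2$, and integrate over the other variables. At $a_0=a_1=a_2=0$ the matrix splits as $(b_1)\oplus(b_2)\oplus L'$. Let $Q_0'$ be the stretch of the remaining bonds.

The constant coefficient and the coefficient of $\log a_0$ both have $L^2$ norm at most $N^C$. Three orthogonal projections of these coefficients are as follows.

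- Condition the coefficient of $\log a_0$ on $b_1$ and center it. The result is $-2h(b_1)$.
- The part of the constant coefficient that is centered in both $b_1$ and $b_2$ is $2g(b_1,b_2)$.
- Condition the constant coefficient on $b_1$ and center it. The result is $h_1(b_1)+\langle Q_0'\rangle h(b_1)+2\langle\mathrm{Tr}\,g(b_1,L')\rangle_{L'}$.

The last average has norm at most $N^C\|g\|_\gamma$, by (22) and (23). Therefore

$$\|h\|_\gamma+\|h_1\|_\gamma+\|g\|_\gamma\le N^C .$$

*Step 4: localization.* Multiply $h,h_1,g$ in each variable by a smooth cutoff, equal to one on $[-K,K]$ and supported in $[-2K,2K]$. By (22), this changes $U$ by at most

$$N^C(1+|Q_0|)\,e^{\Lambda^2/4}\,\mathbf 1_{\Lambda>K}.$$

By (23), the $L^{5/4}$ norm of this change is at most $N^Ce^{-cK^2}$. Choose $K$ to be a large multiple of $\sqrt{\log N}$, so that it tends to zero. The cut-off functions then have $C^j$ norms at most $C_jN^{C+j/2}$, with $C$ independent of $j$.

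Write the sum over $j\ne l$ as a full double sum minus a trace. Clip the entries of $L$ at $\pm\log N$ in the spectral terms. This costs less than any power of $N^{-1}$, and it confines the spectrum to $[-3\log N,3\log N]$.

On this interval, or its square, Jackson's theorem gives polynomial approximations of degree at most $N^{2/3}$, with error at most

$$C_jN^{C+j/2}\big(N^{-2/3}\log N\big)^j .$$

For large $j$ this is smaller than any prescribed power of $N^{-1}$. A trace of such a polynomial is a sum of functions of arcs of length at most $N^{2/3}+2\ll d$. The resulting approximation of $U$ is $k$-local. ∎

### C. Conclusion of the proof

By (1), (17) and Lemma 2, for $k=1,2$,

$$\big[N^k(C_A-D_A^{(k)})\big]^{1/2}=\mathrm{dist}\big(F_{k+1}(\sqrt N\zeta),V_k\big)+o(1).$$

Fix $\delta>0$. Polynomial functionals are dense in $\mathbb B^*$. So $F_{k+1}(Z)$ lies within $\delta$ in $L^2$ of a polynomial $p_{\rm top}+p_{\rm low}$ in finitely many limiting charges. Here $p_{\rm top}$ is a combination of Wick products of order $k+1$, and $p_{\rm low}$ has degree at most $k$.

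By Lemma 1, the same approximation holds for $F_{k+1}(\sqrt N\zeta)$, up to $o(1)$. At finite $N$, $p_{\rm low}$ belongs to $V_k$. By Lemma 3, the projection of $p_{\rm top}$ on $V_k$ tends to zero. The limiting norm of $p_{\rm top}$ is within $\delta$ of $\sqrt{\kappa_k}$.

Letting $\delta\to0$ proves (7) and (8). ∎

## VII. Examples

**Momentum and energy currents:** Taking $\psi=1$ and $\psi=x$ in (14) gives

$$v=-\frac{\partial_xn}{\partial_\theta n},\qquad w_{\rm momentum}=v,\qquad w_{\rm energy}=-\frac{\partial_x(xn)}{2\,\partial_\theta n}.$$

These correspond to $f=x$ and $f=x^2/2$, the two currents simulated in [3]. For the momentum current,

$$\kappa_1=\frac12\iint\rho(x)\rho(y)\,R(x,y)^2\,\big(v(x)-v(y)\big)^4\,dx\,dy .$$

The tables of [3], at $\beta=P=1$, give $N(C_A-D_A^{(1)})\approx0.22$ for momentum and $0.13$ to $0.15$ for energy. We have not evaluated (7) numerically.

**Dilute limit:** The following formal check is not used in the proof. As $\theta\to0$, $\rho$ becomes the standard Gaussian, while $R\approx-1/\theta$, $v\approx\theta x$ and $w\approx\theta(f-\rho(f))$. Equation (7) then gives $\kappa_1\approx6\theta^2$ for momentum and $3\theta^2$ for energy. The same two values follow from expanding the ideal-gas expression $\bar J/N\approx\mathrm{Cov}_\nu(x,f)/\ell$ to second order in the fluctuations.

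## VIII. Discussion

We have proved the $1/N$ law observed in [3] and computed its coefficient, at all temperatures and positive pressures. The apparent equality $C_A=D_A^{(2)}$ fails for every sufficiently large $N$. Pairwise products gain exactly one further power of $N$, while products of all orders give equality at fixed $N$.

The proof also shows that few charges are needed at first order. Equation (21) holds for every $j$, so (7) remains true with only $Q_0,\dots,Q_M$, whenever $N^\delta\le M\le N$ for some $\delta>0$.

The integral (7) has the structure of the GHD Onsager coefficient [13,25], with $|v(x)-v(y)|$ replaced by its square. A heuristic reading is that two quasiparticles on a ring meet repeatedly, at a rate proportional to $|v(x)-v(y)|/N$.

Our results concern Lax currents in thermal equilibrium, with the long-time limit taken first. We have not treated general local observables or found the deficits for $k\ge3$.
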